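\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\lp}{\mathsf{lp}}

\title{An Approximation Algorithm for Directed $k$-Vertex-Connectivity\\
via $k$-Matchings with Few Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed $k$-Vertex-Connected Spanning Subgraph problem (directed $k$-VCSS) asks for a smallest set of arcs that keeps a given digraph strongly connected after the failure of any $k-1$ vertices.
For every $k\ge2$, the best known approximation ratio is $1+\frac1k$, obtained by Cheriyan and Thurimella in 1996.
We give a deterministic polynomial-time algorithm with ratio $1+\frac1k-\frac{c}{k^9}$ for all $k\ge2$, where $c>0$ is a very small absolute constant.
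In particular, directed 2-VCSS can be approximated within a constant smaller than $\frac32$.
The algorithm starts from a $k$-matching with few components and connects it to a sparse subgraph in which vertex degrees can be traded along paths.
\end{abstract}

\section{Introduction}

A network with one-way links should let every node reach every other node even when a few nodes are out of service, and it should do so with few links.
A digraph with more than $k$ vertices is \emph{$k$-connected} if it stays strongly connected whenever fewer than $k$ vertices are deleted.
An instance of the directed $k$-Vertex-Connected Spanning Subgraph problem (directed $k$-VCSS) is a $k$-connected digraph $D=(V,A)$.
The task is to choose a smallest $H\subseteq A$ for which $(V,H)$ is $k$-connected.

The case $k=1$ already contains the directed Hamiltonian cycle problem.
For this case, the ratio $3/2$ of Vetta~\cite{Vetta} and of Berman, DasGupta, and Karpinski~\cite{BDK} was recently lowered by a small constant by Hajiaghayi and Yun~\cite{HY}.
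For general $k$, Cheriyan and Thurimella~\cite{CT} gave a $(1+1/k)$-approximation algorithm.
Nutov~\cite{Nutov} sharpened its analysis for instances whose optimum exceeds $k|V|$, but the worst case stayed the same.
For $k=2$, Georgiadis, Italiano, and Karanasiou~\cite{GIK} designed faster algorithms, with ratios no better than $3/2$.
To our knowledge, the ratio $1+1/k$ has not been improved for digraphs for any $k\ge2$.
We improve it for all of these values.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm for directed $k$-VCSS, where $k\ge2$ is part of the input, with approximation ratio
\[
1+\frac1k-\frac{2^{-135}}{k^9}.
\]
The ratio holds with respect to the optimal value of the set-pair relaxation~\eqref{eq:lp}.
\end{theorem}

To explain our approach, we recall the algorithm of~\cite{CT}.
Let $n=|V|$, and split every vertex into an out-node and an in-node, so that the arcs become the edges of a bipartite graph on $2n$ nodes.
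The algorithm buys a smallest arc set in which every node has degree at least $k-1$, and then adds a minimal set of arcs that makes it $k$-connected.
By a theorem of Mader~\cite{Mader}, the added arcs can be charged to distinct nodes.
When the optimum is close to $kn$, the two steps cost about $(k-1)n$ and $2n$, respectively.
We have to save a linear number of arcs in this situation.

\paragraph*{Technical Challenges and Key Ideas}
We can free a node from its charge by buying $k$ suitable arcs at it in the first step, instead of $k-1$ arbitrary ones.
For a single node, this gains nothing.
However, an out-node and an in-node can share their additional arc if they are linked by an alternating path.
The difficulty is that the suitable arcs are dictated by the connectivity requirement, and the alternating paths that we need may be blocked by the very nodes that we wish to free.

We resolve this with a subgraph that we call a \emph{skeleton}.
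Its main part carries a fractional solution to the degree requirements whose values are bounded away from $0$ and $1$, so every undirected path in it can serve as an alternating path.
It also crosses every cut that is crossed by the relevant arcs, while leaving linearly many nodes with degree exactly $k$.

We obtain a skeleton from a $k$-matching by adding about two arcs per component.
Hence we need noticeably fewer than $n/2$ components.
This is automatic for $k\ge3$, whereas for $k=2$ the 4-cycle components are an obstacle.
We show that either many of them can be destroyed, or many of them give a saving directly.

Some ingredients come from earlier work.
Our charging rule is the argument behind Mader's theorem~\cite{Mader}.
Pricing each arc by the reciprocal of its value in a sparse extreme point, and then applying the Cauchy--Schwarz inequality, appears in~\cite{HY} for $k=1$.
Restricting the short cycle components of an initial solution is a technique from the undirected setting, used by Kobayashi and Noguchi~\cite{KN} and by Jabal Ameli, Kobayashi, and Noguchi~\cite{JKN}.
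We also use the sparsifiers of Batson, Spielman, and Srivastava~\cite{BSS}.

\paragraph*{Related Work}
In undirected graphs, the ratio for 2-VCSS was reduced from $3/2$ to $10/7$~\cite{HV}, then to $4/3$~\cite{BGJ}, and after further steps to $9/7+\varepsilon$ (see~\cite{JA}).
For the arc-connectivity analogue of our problem, Laekhanukit, Oveis Gharan, and Singh~\cite{LOS} obtained the ratio $\min\{7/4,1+1/k\}$ by rounding a sparse extreme point.
A better sparsity bound gives $\min\{5/3,1+3/(4k)\}$~\cite{HY}.
With arbitrary arc costs, directed $k$-VCSS was recently shown to admit a $12$-approximation~\cite{Const}.

\section{Preliminaries}

The digraph $D$ has no loops or parallel arcs, since these are useless, but it may have opposite arcs.
We identify $H\subseteq A$ with the digraph $(V,H)$.
For a vector $y$ indexed by arcs, we write $y(H)=\sum_{e\in H}y_e$, where undefined entries are zero.
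The incidence vector of $H$ is $\chi_H$, and $t^+=\max\{t,0\}$ for a number $t$.

Each vertex $v$ has an \emph{out-node} $v^+$ and an \emph{in-node} $v^-$.
Let $W=V^+\cup V^-$ be the set of all $2n$ \emph{nodes}, and regard the arc $uv$ as the undirected edge $u^+v^-$.
Degrees, components, paths, and forests refer to this simple bipartite graph on $W$, whereas $k$-connectivity refers to the digraph on $V$.
For $R\subseteq W$, let $\delta(R)$ be the set of arcs with exactly one end in $R$, and let $d_H(R)=|H\cap\delta(R)|$.
We abbreviate $\{v\}$ to $v$.
The set $R$ \emph{splits} $P\subseteq W$ if it contains some but not all nodes of $P$.

A \emph{$k$-matching} is an arc set in which all degrees are at most $k$.
We use the integrality of network flows and of bipartite degree-constrained subgraph polytopes without further comment (see~\cite{Sch}).

\subsection{Set-Pair Relaxation}

A \emph{set pair} $(X,Y)$ consists of two disjoint nonempty subsets of $V$.
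Its \emph{separator} is $S(X,Y)=V\setminus(X\cup Y)$, and $x(X,Y)$ is the total value of $x$ on the arcs from $X$ to $Y$.
By Menger's theorem, the $k$-connected arc sets are exactly the integral solutions of the following relaxation, which is due to Frank and Jord\'an~\cite{FJ}:
\begin{equation}\label{eq:lp}
\min\bigl\{x(A):\ x\in[0,1]^A,\ \ x(X,Y)+|S(X,Y)|\ge k\text{ for every set pair }(X,Y)\bigr\}.
\end{equation}
The constraints can be separated by maximum flow computations, so an optimal extreme point can be found in polynomial time.
We fix such a point $x$.
The pairs $(\{v\},V\setminus\{v\})$ and $(V\setminus\{v\},\{v\})$ show that every node has $x$-degree at least $k$.
Thus the optimal value is
\[
\lp=kn+\Delta\qquad\text{with }\Delta\ge0.
\]
The rooted version of~\eqref{eq:lp} is integral.

\begin{lemma}[Frank and Tardos~\cite{FT}; see also~\cite{Frank}]\label{lem:rooted}
Let $s\in V$, and let $c$ be a nonnegative cost function on the support of $x$.
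In polynomial time, one can find a subset of the support, of cost at most $\sum_ec_ex_e$, that satisfies the constraints of~\eqref{eq:lp} for all set pairs with $s\in X$.
The same is true for the set pairs with $s\in Y$.
\end{lemma}

\subsection{Critical Arcs and Their Owners}

Let $H$ be $k$-connected.
An arc $e=uv\in H$ is \emph{critical} if $H\setminus\{e\}$ is not $k$-connected.
Equivalently, $e$ has a \emph{witness}: a set pair $(X,Y)$ with $|S(X,Y)|=k-1$ such that $e$ is the only arc of $H$ from $X$ to $Y$.
A witness can be found in polynomial time.

\begin{definition}[ownership]
The node $u^+$ \emph{owns} $uv$ in $H$ if some witness has $|X|\le|Y|$.
The node $v^-$ \emph{owns} $uv$ in $H$ if some witness has $|Y|\le|X|$.
\end{definition}

Every critical arc is owned by at least one of its ends.
A node that owns $e$ in $H$ also owns $e$ in every $k$-connected subset of $H$, since the witness remains valid.
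The next lemma is essentially due to Mader~\cite{Mader}; we prove it in the form that we need.

\begin{lemma}\label{lem:own}
In a $k$-connected set $H$, a node of degree at least $k+1$ owns at most one arc.
\end{lemma}

\begin{proof}
By symmetry, consider an out-node $u^+$.
Suppose that it owns distinct arcs $e_1,e_2$ through witnesses $(X_1,Y_1),(X_2,Y_2)$.
Then $|Y_i|\ge(n-k+1)/2$ for $i=1,2$.

Let $X=X_1\cap X_2$, $Y=Y_1\cup Y_2$, and $S=V\setminus(X\cup Y)$.
We have $u\in X$, and $e_1,e_2$ are the only arcs of $H$ from $X$ to $Y$.
If $X\ne\{u\}$, then no arc of $H$ goes from $X\setminus\{u\}$ to $Y$, so $|S|+1\ge k$.
If $X=\{u\}$, then $k+1\le d_H(u^+)\le|S|+2$.
In both cases $|S|\ge k-1$, and hence $|Y|\le n-k$.

Now let $X'=X_1\cup X_2$, $Y'=Y_1\cap Y_2$, and $S'=V\setminus(X'\cup Y')$.
Since $|S|+|S'|=2(k-1)$, we have $|S'|\le k-1$.
An arc of $H$ from $X'$ to $Y'$ would be $e_1$ or $e_2$.
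Having tail $u$, it would then go both from $X_1$ to $Y_1$ and from $X_2$ to $Y_2$, which is impossible.
So there is no such arc, and $k$-connectivity forces $Y'=\emptyset$.
This gives $|Y|=|Y_1|+|Y_2|\ge n-k+1$, a contradiction.
\end{proof}

\subsection{Nearly Regular Instances}

We use the following parameters, which have not been optimized:
\[
\alpha=2^{-16},\quad \ell=2^{24},\quad \tau=\frac{2^{-26}}{k^2},\quad
C=\frac{k\ell}{\tau}=2^{50}k^3,\quad \theta=\frac1{10kC},\quad \varepsilon=\frac{2^{-134}}{k^7}.
\]
Instances with large $\Delta$ are handled by the known algorithm.

\begin{lemma}[Cheriyan and Thurimella~\cite{CT}, based on~\cite{Mader}]\label{lem:CT}
Let $M\subseteq A$ have minimum degree at least $k-1$, and let $F\subseteq A\setminus M$ be inclusion-wise minimal such that $M\cup F$ is $k$-connected.
Then $|F|\le2n-1$.
\end{lemma}

As observed in~\cite{Nutov}, the vector $(1-1/k)x$ shows that a smallest such $M$ has at most $(1-1/k)\lp$ arcs.
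Therefore,
\[
|M\cup F|\le\Bigl(1-\frac1k\Bigr)\lp+\frac{2(\lp-\Delta)}{k}-1\le\Bigl(1+\frac1k\Bigr)\lp-\frac{\Delta+1}{k}.
\]
If $\Delta+1\ge\varepsilon n$, then $\lp\le2k(\Delta+1)/\varepsilon$.
The right-hand side is then at most $(1+\frac1k-\frac{\varepsilon}{2k^2})\lp$, which is the bound of Theorem~\ref{thm:main}.
Since $\lp\ge kn$, the theorem reduces to the following statement.

\begin{lemma}\label{lem:main}
If $\Delta+1\le\varepsilon n$, then a $k$-connected set of at most $(k+1-\varepsilon)n$ arcs can be computed in polynomial time.
\end{lemma}

From now on we assume $\Delta+1\le\varepsilon n$.
We measure errors by the integer
\[
\Lambda=4(\lfloor\Delta\rfloor+1),\qquad\text{which satisfies}\qquad \max\{4,4\Delta\}\le\Lambda\le4\varepsilon n.
\]
On each side of $W$, the $x$-degrees exceed $k$ by $\Delta$ in total.
By lowering values at nodes of degree above $k$, we obtain a vector $x'$ with
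\begin{equation}\label{eq:xprime}
0\le x'\le x,\qquad x'(\delta(v))\le k\ \ (v\in W),\qquad x(A)-x'(A)\le2\Delta.
\end{equation}
In particular, $x'(A)\ge kn-\Delta$.

\section{Construction of the Initial Arc Sets}

We construct two arc sets.
The first is $k$-connected and consists mostly of arcs with large fractional value.
The second is a large $k$-matching whose components are under control.

\subsection{A Solution with Few Light Arcs}

The next lemma follows by uncrossing, and its proof is in Appendix~\ref{app:support}.

\begin{lemma}\label{lem:support}
The support of $x$ has at most $10kn$ arcs.
\end{lemma}

Give each arc $e$ of the support the cost $1/x_e$, as in~\cite{HY}.
Choose $k$ distinct vertices, apply both parts of Lemma~\ref{lem:rooted} to each of them, and let $J$ be the union of the $2k$ resulting sets.
A separator with fewer than $k$ vertices misses a chosen vertex, so $J$ is $k$-connected.
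By Lemma~\ref{lem:support},
\begin{equation}\label{eq:price}
\sum_{e\in J}\frac1{x_e}\le20k^2n.
\end{equation}
Let $T=\{e\in J:x'_e\ge\tau\}$ be the set of \emph{heavy} arcs.
Every arc of $J\setminus T$ has $x_e<2\tau$ or $x_e-x'_e>\tau$.
Hence~\eqref{eq:xprime} and~\eqref{eq:price} give
\begin{equation}\label{eq:heavy}
|J\setminus T|\le40k^2\tau n+\frac{2\Delta}{\tau}\le\frac{\alpha n}{8},
\qquad d_T(v)\le\frac k\tau\ \ (v\in W).
\end{equation}

\subsection{\texorpdfstring{A $k$-Matching}{A k-Matching} with Few Components}\label{sec:matching}

We first describe a network that will be used twice.
Given a $k$-matching $N$, direct each arc of $A\setminus N$ from its out-node to its in-node, and each arc of $N$ from its in-node to its out-node.
Put the flow $\psi_e=|x'_e-\chi_N(e)|$ on the arc $e$.
Every node then has inflow at most $k$ and outflow at most $k$.
The two differ at $v$ by $|x'(\delta(v))-d_N(v)|$, and these differences sum to at most $2(\Delta+kn-|N|)$.

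For a partition of $W$, the \emph{exchange network} is obtained by contracting every part and adding a \emph{hub}, which is joined to every part in both directions.
We extend $\psi$ to a circulation by sending the imbalance of each part to or from the hub.
The flow through a part is then the larger of its former inflow and outflow, and
\begin{equation}\label{eq:hub}
\text{the flow of $\psi$ through the hub is at most }\Delta+kn-|N|.
\end{equation}

A \emph{square} of a 2-matching is a component that is a 4-cycle.
A square contains all four possible arcs between its nodes.

\begin{lemma}\label{lem:matching}
In polynomial time, one can compute a $k$-matching $N$ with $|N|\ge kn-\Lambda$ that has one of the following properties.
\begin{enumerate}[label=(\alph*)]
\item The graph $(W,N)$ has at most $(1-\alpha)n/2$ components.
\item We have $k=2$, there are more than $n/4$ squares, and at most $n/8$ arcs of $J\setminus N$ have an end in a square.
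\end{enumerate}
\end{lemma}

\begin{proof}
Consider any $k$-matching with at least $kn-\Lambda$ arcs, and let $m$ be its number of components.
At most $2\Lambda$ nodes have degree below $k$, and a component without such a node has at least $2k$ nodes.
For $k\ge3$, this gives $m\le n/3+2\Lambda$, so (a) holds.
For $k=2$, let $t$ be the number of out-nodes outside the squares.
Then $m\le(n-t)/2+t/3+2\Lambda$, that is, $n-2m\ge t/3-4\Lambda$.
Since $n/61440-5\Lambda\ge\alpha n$, property (a) holds whenever
\begin{equation}\label{eq:t}
t\ge n/20480-2\Lambda.
\end{equation}

Let $N_0$ be a maximum $k$-matching, so $|N_0|\ge x'(A)\ge kn-\Delta$.
We may return $N_0$ unless $k=2$, it has more than $n/4$ squares, and $|J\cap B|>n/8$, where $B$ is the set of arcs of $A\setminus N_0$ with an end in a square.
In this remaining case, \eqref{eq:price} and the Cauchy--Schwarz inequality give $|J\cap B|^2\le80n\cdot x(B)$.
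Hence $x'(B)\ge n/5120-\Lambda/2$.

Take the exchange network of $N_0$ whose parts are the squares and the remaining single nodes, and delete its loops.
Give capacity $1$ to each arc of $A$, vertex capacity $1$ to each square, and vertex capacity $\Lambda/4$ to the hub.
The circulation $\psi/4$ respects these capacities, and its total flow through the squares is at least $x'(B)/8$.
We can therefore compute an integral circulation that passes through at least $x'(B)/8$ squares.
At most $\Lambda/2$ of them exchange flow with the hub.
Call the others \emph{traversed}; there are at least $n/40960-\Lambda$ of them.

Let $N_1$ be the symmetric difference of $N_0$ and the set of arcs of $A$ that carry flow.
In each traversed square, the flow enters at an in-node $b$ and leaves at an out-node $a$.
Delete the arc joining $a$ and $b$ from $N_1$.
By flow conservation, degrees have changed only where flow is exchanged with the hub, and
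$\sum_v|d_{N_1}(v)-d_{N_0}(v)|\le\Lambda/2$.
Thus $|N_1|\ge|N_0|-\Lambda/4$.
Deleting at most $\Lambda/2$ further arcs leaves a 2-matching $N$ with $|N|\ge2n-\Lambda$.

Let $a',b'$ be the other two nodes of a traversed square, where $a'$ is the out-node.
In $N_1$, the neighbors of $a'$ are $b,b'$, and the neighbors of $b'$ are $a,a'$.
A 4-cycle through $a'$ or $b'$ would therefore need the deleted arc.
The node $a$ has degree two in $N_1$ and is adjacent to $b'$, so it is on no 4-cycle either.
Consequently, neither $a$ nor $a'$ lies in a square of $N$, and $N$ satisfies~\eqref{eq:t}.
\end{proof}

We fix this set $N$.
We also fix a set $N^*\subseteq A\setminus N$ of at most $2\Lambda$ arcs such that $N\cup N^*$ has minimum degree at least $k$.
It can be chosen greedily, because the degrees in $N$ fall short of $k$ by at most $2\Lambda$ in total.

\section{Ownership-Based Argument}

We now refine the charging behind Lemma~\ref{lem:CT} so that selected nodes are not charged.

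Let $G\subseteq A$ have minimum degree at least $k$.
Choose an inclusion-wise minimal $F\subseteq J\setminus G$ such that $G\cup F$ is $k$-connected.
Every $f\in F$ is critical in $G\cup F$.
Compute a node $o(f)$ that owns $f$ in $G\cup F$, and call the other end of $f$ its \emph{far end}.
Both ends of $f$ have degree at least $k+1$ in $G\cup F$, so the map $o$ is injective by Lemma~\ref{lem:own}.

For a set $Q\subseteq W$ of selected nodes, define
\[
Q_0=Q\setminus o(F),\qquad Q_1=Q\cap o(F),\qquad F_Q=\{f\in F:o(f)\in Q\}.
\]
Let $r(v)$ be the number of arcs of $F_Q$ whose far end is $v$.
The \emph{demand} of a node $v$ is
\[
\beta(v)=\begin{cases}k&\text{if }v\in Q_0,\\ k-1-r(v)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:finish}
Suppose that $d_G(v)=k$ for all $v\in Q_0$.
In polynomial time, one can compute a $k$-connected set $H$ such that, for every $w\in[0,1]^G$,
\[
|H|\le w(G)+\sum_{v\in W}\bigl(\beta(v)-w(\delta(v))\bigr)^++2n-|Q_0|.
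\]
\end{lemma}

\begin{proof}
Compute a smallest $Z_0\subseteq G$ with $d_{Z_0}(v)\ge\beta(v)$ for all $v$.
Since $\beta(v)\le d_G(v)$, any $w$ can be raised within $[0,1]^G$ to meet the demands, at a cost no larger than its total shortfall.
By integrality, $|Z_0|$ is at most the sum of the first two terms of the claimed bound.

Let $Z=Z_0\cup F_Q$.
In $Z$, every node has degree at least $k-1$, and every node of $Q_1$ has degree at least $k$.
Let $H$ be inclusion-wise minimal among the $k$-connected sets with $Z\subseteq H\subseteq G\cup F$.
Each $e\in H\setminus Z$ is critical in $H$.
Charge it to a node that owns it in $H$, choosing $o(e)$ if $e\in F$.
\begin{itemize}
\item A node of $Q_0$ is not charged, since it is not in $o(F)$ and all its arcs in $G$ belong to $Z_0$.
\item A node of $Q_1$ already owns an arc of $F_Q\subseteq Z$.
If it were charged, it would own two arcs and have degree at least $k+1$ in $H$, contrary to Lemma~\ref{lem:own}.
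\item A node outside $Q$ is charged at most once, since two charges would give the same contradiction.
\end{itemize}
Therefore $|H|\le|Z_0|+|Q_1|+2n-|Q|=|Z_0|+2n-|Q_0|$.
\end{proof}

The following structure provides good choices of $G$, $Q$, and $w$.

\begin{definition}[skeleton]
A \emph{skeleton} consists of arc sets $G_0\subseteq G\subseteq A$, a vector $z\in[0,1]^G$, and a family of disjoint \emph{quadruples} of nodes, with the following properties.
\begin{enumerate}[label=S\arabic*.]
\item The set $G$ has minimum degree at least $k$.
\item For every $R\subseteq W$, we have $d_T(R)\le14C\,d_{G_0}(R)$.
\item We have $\theta\le z_e\le1-\theta$ for all $e\in G_0$, and $\sum_{v\in W}|z(\delta(v))-(k-1)|\le3\Lambda$.
\item There are at least $\alpha n/4$ quadruples.
Each consists of two out-nodes and two in-nodes, all of degree $k$ in $G$.
Every $R\subseteq W$ splits at most $2d_{G_0}(R)$ quadruples.
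\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:skeleton}
If $N$ has property (a) of Lemma~\ref{lem:matching}, then a skeleton can be computed in polynomial time.
\end{lemma}

Lemma~\ref{lem:skeleton} is proved in Section~\ref{sec:skeleton}.
We first use it to prove Lemma~\ref{lem:main}, and thereby Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose first that $N$ has property (b).
Take $G=N\cup N^*$, and compute $F$ and $o$.
Let $Q$ be the union of the squares that contain no node of $o(F)$ and no end of an arc of $N^*$.
The number $q$ of these squares is at least $n/4-n/8-4\Lambda$, and $Q=Q_0$.
Let $w$ be $1$ on these squares, $1/2$ on the other arcs of $N$, and $0$ on $N^*$.
Then $w(G)\le n+2q$, and the total shortfall of $w$ is at most $\Lambda$.
Lemma~\ref{lem:finish} gives
\[
|H|\le(n+2q)+\Lambda+(2n-4q)\le3n-n/4+9\Lambda\le(3-\varepsilon)n.
\]

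Now suppose that $N$ has property (a).
Compute a skeleton, and then $F$ and $o$ for its set $G$.

\emph{Choice of $Q$.}
Discard every quadruple that contains $o(f)$ for some $f\in F\setminus T$.
By~\eqref{eq:heavy}, at least $\alpha n/8$ quadruples remain.
Call an arc of $F$ a \emph{conflict} if its far end is not in $o(F)$.

Each remaining quadruple contains an out-node and an in-node that are not joined by a conflict.
Otherwise it would span four conflicts.
As $o$ is injective, all four of its nodes would be in $o(F)$, and none of these arcs would be a conflict.
Choose one such pair from each remaining quadruple.

Any $j$ of the chosen pairs span at most $2j$ arcs of $F$, again because $o$ is injective.
Thus every nonempty collection of pairs contains one that is joined by conflicts to at most four others.
Greedily, we find pairs $(a_1,b_1),\dots,(a_q,b_q)$, with $a_i\in V^+$, $b_i\in V^-$, and $q\ge\alpha n/40$, whose union $Q$ spans no conflict.
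By construction, $F_Q\subseteq T$, and $r(v)=0$ for all $v\in Q_0$.

\emph{Choice of $w$.}
For $v\in Q_0$, let $\sigma(v)=v$.
For $v=o(f)\in Q_1$, let $\sigma(v)$ be the far end of $f$.
Put $\lambda=\theta/(16C)$.
For each $i$, place a supply of $\lambda$ at $\sigma(a_i)$ and a supply of $-\lambda$ at $\sigma(b_i)$; supplies at the same node are added.

If $R\subseteq W$ separates $\sigma(a_i)$ from $\sigma(b_i)$, then either $R$ splits the quadruple of $(a_i,b_i)$, or $\delta(R)$ contains an arc $f\in F_Q$ with $o(f)\in\{a_i,b_i\}$.
By S2 and S4, the absolute value of the total supply in $R$ is at most
\[
\lambda\bigl(2d_{G_0}(R)+d_T(R)\bigr)\le\lambda(2+14C)\,d_{G_0}(R)\le\theta\,d_{G_0}(R).
\]
By the max-flow min-cut theorem, the supplies can be routed in the undirected graph $(W,G_0)$ with capacity $\theta$ on every edge.
Let $h_e\in[-\theta,\theta]$ be the flow on $e$, counted positively from the out-node to the in-node.

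The net outflow at $v$ is $h(\delta(v))$ if $v\in V^+$, and $-h(\delta(v))$ if $v\in V^-$.
Since $\sigma$ fixes $Q_0$ and moves each node of $Q_1$ to the other side of $W$, we obtain
\[
h(\delta(v))=\begin{cases}\lambda&\text{if }v\in Q_0,\\ -\lambda r(v)&\text{otherwise.}\end{cases}
\]
Let $w=z+h$, which lies in $[0,1]^G$ by S3.
Summing over the nodes and using S3 and $\sum_vr(v)=|Q_1|$, we get
\[
w(G)\le(k-1)n+\frac32\Lambda+\frac\lambda2\bigl(|Q_0|-|Q_1|\bigr).
\]
Since $\lambda\le1$, we also get
\[
\sum_{v\in W}\bigl(\beta(v)-w(\delta(v))\bigr)^+\le(1-\lambda)|Q_0|+3\Lambda.
\]
As $|Q_0|+|Q_1|=2q$, Lemma~\ref{lem:finish} yields $|H|\le(k+1)n-\lambda q+\frac92\Lambda$.
Finally,
\[
\lambda q\ge\frac{\alpha n}{6400\,kC^2}\ge\frac{2^{-129}n}{k^7}=32\varepsilon n
\qquad\text{and}\qquad \frac92\Lambda\le18\varepsilon n,
\]
so $|H|\le(k+1-\varepsilon)n$.
\end{proof}

\section{Building a Skeleton (Proof of Lemma~\ref{lem:skeleton})}\label{sec:skeleton}

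Let $m\le(1-\alpha)n/2$ be the number of components of $(W,N)$.
We add about $m$ arcs to $N$ to obtain S2, and about $m$ more to obtain S3.
Since $2m$ is smaller than $n$ by a linear amount, enough nodes stay untouched for S4.
The first two steps use the following partition.

\begin{lemma}\label{lem:pieces}
Let $K$ be a forest on $W$.
One can partition $W$ into \emph{pieces} of at most $\ell$ nodes, and assign to each piece $P$ a subtree $K_P$ of $K$ containing $P$, such that every arc lies in at most two of these subtrees.
A component with $t$ nodes is divided into at most $\lceil2t/\ell\rceil$ pieces.
\end{lemma}

\begin{proof}
In each component, take a closed walk that traverses every arc twice.
Cut its sequence of $2t-1$ nodes into consecutive blocks of length $\ell$, the last of which may be shorter.
Assign every node to the first block in which it occurs.
The nodes assigned to a block form a piece, if there are any, and its subtree is the part of the walk within that block.
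\end{proof}

\subsection{Crossing the Cuts of the Heavy Arcs}

We use the following case of a theorem of Batson, Spielman, and Srivastava (their parameter $d$ equals $9$).

\begin{lemma}[\cite{BSS}]\label{lem:BSS}
Given a multigraph with $p$ non-isolated vertices, one can deterministically compute in polynomial time a set of at most $9p$ of its edges, with positive weights, such that the weight of every cut is between one and four times the size of that cut in the multigraph.
\end{lemma}

Extend a maximal forest of $N$ to a maximal forest $K$ of $N\cup T$.
Let $m_0$ be the number of components of $(W,K)$, so that $|K\setminus N|=m-m_0$.
Apply Lemma~\ref{lem:pieces} to $K$.
In $(W,T)$, contract the pieces and delete the loops.
By~\eqref{eq:heavy}, at most $k\ell/\tau=C$ arcs of $T$ have an end in any given piece.

A component of $K$ with at most $\ell/2$ nodes becomes an isolated vertex of the contracted multigraph.
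A component with $t>\ell/2$ nodes gives at most $4t/\ell$ pieces.
Hence at most $8n/\ell$ pieces are non-isolated.
Lemma~\ref{lem:BSS} gives a weighted set $T'\subseteq T$ with $|T'|\le72n/\ell$.
By considering the cut around a single piece, we see that the total weight at each piece is at most $4C$.
In particular, every arc has weight at most $4C$.

Let $E=(K\cup T')\setminus N$. Then
\begin{equation}\label{eq:E}
E\subseteq T\qquad\text{and}\qquad|E|\le m-m_0+72n/\ell.
\end{equation}

\begin{lemma}\label{lem:S2}
Every set $G_0\supseteq N\cup E$ satisfies S2.
\end{lemma}

\begin{proof}
Let $R\subseteq W$ split $j$ pieces.
The subtree of each split piece contains an arc of $\delta(R)$, so $j\le2d_K(R)$.
Let $R'$ be the union of the pieces contained in $R$.
An arc that lies in exactly one of $\delta(R)$ and $\delta(R')$ has an end in a split piece.
Hence $d_T(R)\le d_T(R')+Cj$.
For the same reason, the weight of $T'\cap\delta(R')$ is at most $4C\,d_{T'}(R)+4Cj$, and this weight is at least $d_T(R')$.
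Altogether,
\[
d_T(R)\le4C\,d_{T'}(R)+10C\,d_K(R)\le14C\,d_{G_0}(R).\qedhere
\]
\end{proof}

\subsection{Balancing the Added Arcs}

To give the arcs of $E$ positive values without disturbing the degrees, we complete them to a circulation with small support.

Apply Lemma~\ref{lem:pieces} again, this time to a maximal forest of $N$.
This gives a partition $\Pi$ with $|\Pi|\le m+4n/\ell$, whose subtrees lie in $N$.
Take the exchange network of $N$ and $\Pi$ from Section~\ref{sec:matching}.
We keep its loops, and a loop counts toward both the inflow and the outflow of its piece.
Among the circulations $\varphi\ge0$ that satisfy the following constraints, minimize the total flow through the pieces:
\begin{itemize}
\item $\varphi_e\ge1$ for every $e\in E$;
\item the flow through each piece is at most $C$;
\item the flow through the hub is at most $2\Lambda/\tau$.
\end{itemize}
The circulation $\psi/\tau$ sends at most $k|P|/\tau\le C$ through a piece $P$.
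It is feasible by~\eqref{eq:hub} and because $E\subseteq T\setminus N$.
Thus the optimal value is at most $2kn/\tau$.

Let $\varphi$ be an optimal extreme point.
It is integral, since this is a circulation problem with integral lower bounds and integral vertex capacities.
At most $(2kn/\tau)/C=2n/\ell$ pieces are at capacity, and the conservation equations have rank at most $|\Pi|$.
Therefore, at most $|\Pi|+2n/\ell+1$ variables are strictly above their lower bounds.
Define
\[
G_0=N\cup\{e\in A\setminus N:\varphi_e>0\},\qquad G=G_0\cup N^*.
\]
Then S1 holds, S2 holds by Lemma~\ref{lem:S2}, and~\eqref{eq:E} gives
\begin{equation}\label{eq:size}
|G_0\setminus N|\le2m-m_0+78n/\ell+1.
\end{equation}

\begin{lemma}
One can compute a vector $z$ that satisfies S3.
\end{lemma}

\begin{proof}
Let $g_e=\varphi_e$ for $e\in A\setminus N$, and $g_e=-\varphi_e$ for $e\in N$.
View $g$ as a flow on $W$, counted positively from out-nodes to in-nodes.
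Let $\partial(v)$ be its net outflow at $v$, so that $|\partial(v)|=|g(\delta(v))|$.
The capacities of the pieces and of the hub give
\[
\sum_{v\in P}|\partial(v)|\le2C\quad(P\in\Pi),\qquad
\sum_{P\in\Pi}\Bigl|\sum_{v\in P}\partial(v)\Bigr|\le\frac{4\Lambda}{\tau}.
\]
In each piece $P$, fix a node $v_P$.
For every other $v\in P$, send the signed amount $\partial(v)$ from $v_P$ to $v$ along the subtree of $P$.
This concentrates the net outflow of $P$ at $v_P$.
It changes each arc of the subtree by at most $2C$, and each arc lies in at most two subtrees.
The resulting flow $g'$ agrees with $\varphi$ on $A\setminus N$ and satisfies
\[
|g'_e|\le5C\quad(e\in N),\qquad\sum_{v\in W}|g'(\delta(v))|\le\frac{4\Lambda}{\tau}.
\]

Set $z=(1-\frac1k)\chi_N+\theta g'$, which vanishes outside $G_0$.
For $e\in N$, the identity $5C\theta=\frac1{2k}$ gives $\frac14\le1-\frac3{2k}\le z_e\le1-\frac1{2k}$.
For $e\in G_0\setminus N$, the integrality of $\varphi$ gives $\theta\le z_e\le C\theta=\frac1{10k}$.
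In both cases $\theta\le z_e\le1-\theta$.
Finally,
\[
\sum_{v\in W}|z(\delta(v))-(k-1)|\le2(kn-|N|)+\frac{4\theta\Lambda}{\tau}\le3\Lambda.\qedhere
\]
\end{proof}

\subsection{Finding the Quadruples}

Call a node \emph{free} if it is not an end of any arc of $G\setminus N$.
A free node has degree exactly $k$ in $G$, because $N$ is a $k$-matching and S1 holds.
Let $U^+$ and $U^-$ be the sets of free out-nodes and free in-nodes.

\begin{lemma}\label{lem:paths}
The graph $(W,G_0)$ contains at least $m_0+\alpha n/2$ edge-disjoint paths from $U^+$ to $U^-$ whose end nodes are all distinct.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, the maximum number of such paths is the minimum, over $R\subseteq W$, of
\begin{equation}\label{eq:cut}
|U^+\setminus R|+|U^-\cap R|+d_{G_0}(R).
\end{equation}
Fix $R$, and let $I=(V^+\setminus R)\cup(V^-\cap R)$.
The first two terms of~\eqref{eq:cut} count the free nodes in $I$.
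Counting the arcs of $N$ at $V^+\cap R$ gives
\[
k|V^+\cap R|-\Lambda\le k|V^-\cap R|+d_N(R).
\]
Hence $|I|=n-|V^+\cap R|+|V^-\cap R|\ge n-d_N(R)-\Lambda$.

An arc with both ends in $I$ belongs to $\delta(R)$.
So the number of nodes in $I$ that are not free is at most
$|G_0\setminus N|+d_{G_0\setminus N}(R)+2|N^*|$.
Using~\eqref{eq:size} and $n-2m\ge\alpha n$, we conclude that~\eqref{eq:cut} is at least
\[
n-|G_0\setminus N|-5\Lambda\ \ge\ m_0+\alpha n-\frac{78n}{\ell}-6\Lambda\ \ge\ m_0+\frac{\alpha n}{2}.\qedhere
\]
\end{proof}

Compute these paths by a maximum flow, and mark their ends in $U^+$.
In any tree, all marked nodes except at most one can be paired by edge-disjoint paths: proceed from the leaves toward a root, pair nodes as soon as they meet, and pass at most one unpaired node upward.
Do this in each of the $m_0$ trees of $K\subseteq G_0$.
We obtain at least $\alpha n/4$ pairs of marked nodes.

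Each pair, together with the other ends of its two paths from Lemma~\ref{lem:paths}, forms a quadruple of free nodes.
These quadruples are disjoint.
Each is connected by three paths in $G_0$, and every arc lies on at most two of all these paths.
If $R$ splits a quadruple, then one of its three paths meets $\delta(R)$.
Thus $R$ splits at most $2d_{G_0}(R)$ quadruples.
This establishes S4 and completes the proof of Lemma~\ref{lem:skeleton}.

\section{Concluding Remarks}

For every $k\ge2$, we have shown that both the approximation ratio of directed $k$-VCSS and the integrality ratio of~\eqref{eq:lp} are bounded away from $1+\frac1k$.
The margin is numerically tiny; for $k=2$, our ratio is $\frac32-2^{-144}$.
A substantially better constant for $k=2$ would need a more economical argument.
Our proof also leaves open whether directed $k$-VCSS admits the ratio $1+\frac{1-\gamma}{k}$ for a constant $\gamma>0$ that does not depend on $k$.

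\appendix
\section{Proof of Lemma~\ref{lem:support}}\label{app:support}

Let $A_x$ be the support of $x$.
If $n<2k$, then $|A_x|\le n^2\le2kn$, so assume $n\ge2k$.
A set pair $p=(X,Y)$ is \emph{tight} if $x$ satisfies its constraint with equality.
Let $\xi_p\in\{0,1\}^{A_x}$ be the incidence vector of the arcs of $A_x$ from $X$ to $Y$.
If $p$ is tight and $\xi_p\ne0$, then its separator has at most $k-1$ vertices.

We first show, by standard uncrossing, that for each $s\in V$ the vectors of the tight pairs with $s\in X$ have rank at most $2kn$.
Let $p_1=(X_1,Y_1)$ and $p_2=(X_2,Y_2)$ be two such pairs with $Y_1\cap Y_2\ne\emptyset$.
Then
\[
p_\wedge=(X_1\cup X_2,\ Y_1\cap Y_2)\qquad\text{and}\qquad p_\vee=(X_1\cap X_2,\ Y_1\cup Y_2)
\]
are set pairs whose first sets contain $s$.
Their separators have the same total size as those of $p_1$ and $p_2$, and
$\xi_{p_\wedge}+\xi_{p_\vee}\le\xi_{p_1}+\xi_{p_2}$.
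Since $x$ is feasible and positive on $A_x$, both new pairs are tight and this inequality is an equality.

Take a point in the convex hull of the vectors under consideration.
Among its representations $\sum_p\mu_p\xi_p$ as a convex combination, choose one that maximizes $\sum_p\mu_p\pi(p)^2$, where $\pi(X,Y)=|Y|-|X|$.
Suppose that it uses two pairs $p_1,p_2$ as above with $p_\vee\notin\{p_1,p_2\}$.
Then $\pi(p_\vee)>\max\{\pi(p_1),\pi(p_2)\}$, while $\pi(p_\wedge)+\pi(p_\vee)=\pi(p_1)+\pi(p_2)$.
Moving equal weights from $p_1,p_2$ to $p_\wedge,p_\vee$ would increase the sum, a contradiction.

Thus any two pairs in the representation either have disjoint second sets or, in a suitable order, satisfy $Y_1\subseteq Y_2$ and $X_1\supseteq X_2$.
The second sets form a laminar family, so there are at most $2n$ of them.
Pairs with the same second set have nested separators, so at most $k$ of them have a nonzero vector.
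The convex hull is therefore covered by finitely many linear subspaces of dimension at most $2kn$.
Being convex, it lies in one of them, which proves the rank bound.
By symmetry, the same bound holds for the tight pairs with $s\in Y$.

Now let $\rho$ be the rank of the vectors of all tight pairs, and choose $\rho$ tight pairs with linearly independent vectors.
Some vertex $s$ lies in at most $\rho(k-1)/n\le\rho/2$ of their separators.
Each of the other chosen pairs has $s\in X$ or $s\in Y$, so $\rho/2\le4kn$.
As $x$ is an extreme point, at most $\rho\le8kn$ arcs have $0<x_e<1$.
At most $\lp\le2kn$ arcs have $x_e=1$.
Hence $|A_x|\le10kn$. \qed

\end{document}
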